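\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newcommand{\F}{\mathbb{F}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fL}{\mathfrak{L}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\del}{\partial}
\newcommand{\Nreg}{\cN_{\mathrm{reg}}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Der}{Der}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{pro}{Proposition}[section]
\newtheorem{lem}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{rmk}{Remark}[section]

\begin{document}
\title[The nilpotent variety of $W(1;n)_p$]{A short proof that the nilpotent variety of $W(1;n)_p$ is irreducible}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A conjecture of Premet predicts that the nilpotent elements of a finite dimensional restricted Lie algebra over an algebraically closed field form an irreducible variety. Chen proved this for the minimal $p$-envelope $W(1;n)_p$ of the Zassenhaus algebra, for $p>3$ and $n\geq 2$, and exhibited a dense subset of the variety. We give a short proof of Chen's theorem. It rests on the observation that, for nilpotent elements, passing to the constant coefficient part commutes with taking $p$-th powers.
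\end{abstract}

\maketitle

\section{Introduction}
Let $\fg$ be a finite dimensional restricted Lie algebra over an algebraically closed field $k$ of characteristic $p>0$. The elements killed by some iterate of the $p$-map form a closed cone $\cN(\fg)$, called the nilpotent variety of $\fg$. Premet \cite{P90} conjectured that this cone is always irreducible. For the Lie algebra of a connected reductive group this is classical; see \cite{J04}. Among the algebras of Cartan type, it was established for $W(n;\underline{1})$ by Premet \cite{P91}, for $S(n;\underline{1})$ by Wei, Chang and Lu \cite{WCL}, and for $H(2n;\underline{1})$ by Wei \cite{W14}. Chen \cite{C} added the minimal $p$-envelope of the Zassenhaus algebra to this list; see also \cite[Chapter~4]{Cth}. The purpose of this paper is to give a simpler proof of Chen's result.

Fix $p>3$ and $n\geq 2$. We write $\cO=\cO(1;n)$ for the divided power algebra with basis $x^{(a)}$, $0\leq a<p^n$, and $\del$ for its derivation $x^{(a)}\mapsto x^{(a-1)}$. The Zassenhaus algebra is $\fL=W(1;n)=\cO\del$, and $\fL_p$ is its minimal $p$-envelope. The group $G$ of admissible automorphisms of $\cO$ acts on $\fL_p$ by conjugation.

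\begin{thm}[Chen]\label{main}
The set
\[
\Nreg:=G.(k^*\del+k\del^p+\dots+k\del^{p^{n-1}})
\]
has Zariski closure $\cN(\fL_p)$. In particular, $\cN(\fL_p)$ is irreducible.
\end{thm}

Section~2 collects standard facts about $\fL_p$ and $G$, and recalls why $\cN(\fL_p)$ is defined by $n$ equations. Section~3 contains the proof, which quotes no result of \cite{C} or \cite{Cth}. Its outline is due to Premet \cite{P91} and was also followed by Chen: one describes an open part of the nilpotent variety, and then intersects with a linear subspace to show that the rest contains no component. In \cite{C} the first step requires normal forms, a long case analysis of their $p$-th powers and a tangent space computation. The second uses another presentation of $\fL$ and the eigenvalues of an automorphism of order $p^n-1$. Here both steps follow from a single identity, Lemma~\ref{key}. For the first we use a solution $y$ of $Dy\in k$ as a new coordinate, and for the second we follow the lowest term of one element of $\cO$. The role of the coefficient of $\del$ is already visible in Chen's case analysis, and our subspace is modelled on Chen's; see Remark~\ref{credit}.

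\section{Preliminaries}
\subsection{}
Put $x=x^{(1)}$. The product in $\cO$ is $x^{(a)}x^{(b)}=\binom{a+b}{a}x^{(a+b)}$, where $x^{(c)}=0$ for $c\geq p^n$. As an algebra, $\cO$ is isomorphic to $k[X_1,\dots,X_n]/(X_1^p,\dots,X_n^p)$, and its maximal ideal $\fm$ is spanned by the $x^{(a)}$ with $a\geq1$. We write $g(0)$ for the constant term of $g\in\cO$, so that $(\del^a g)(0)$ is the coefficient of $x^{(a)}$ in $g$. Note that $\ker\del=k$ and $\del^{p^n}=0$.

By \cite[Lemma~7.1.1(3) and Theorem~7.2.2(1)]{S04}, the subalgebra $\fL_{(0)}=\fm\del$ of $\Der\cO$ is closed under $p$-th powers, and $\fL_p$ may be identified with the restricted subalgebra of $\Der\cO$ generated by $\fL$, which is
\[
\fL_p=A\oplus\fL_{(0)},\qquad A:=k\del\oplus k\del^p\oplus\dots\oplus k\del^{p^{n-1}}.
\]
Thus $\cN:=\cN(\fL_p)$ consists of those $D\in\fL_p$ that are nilpotent as operators on $\cO$. Any such $D$ satisfies $D^{p^n}=0$, because $\dim\cO=p^n$. The formula $[\del^{p^i},f\del]=(\del^{p^i}f)\del$ shows that $[\fL_p,\fL_p]\subseteq\fL$.

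Let $\pi\colon\fL_p\to A$ be the projection along $\fL_{(0)}$, and define linear forms $a_i$ on $\fL_p$ by
\[
\pi(D)=a_0(D)\del+a_1(D)\del^p+\dots+a_{n-1}(D)\del^{p^{n-1}}.
\]
Since $\fL_{(0)}$ maps $\cO$ into $\fm$, we have
\begin{equation}\label{eval}
(Dg)(0)=\big(\pi(D)g\big)(0)\quad\text{for all } g\in\cO,\qquad\text{and so}\qquad a_0(D)=(Dx)(0).
\end{equation}

\subsection{}
An automorphism of $\cO$ is called admissible if it is compatible with divided powers. We need two facts about the group $G$ of such automorphisms; see \cite[Lemmas~8--10, Corollary~1 and Theorem~2]{W71}.
\begin{enumerate}[(G1)]
\item $G$ is a connected algebraic group, and it acts on $\fL$ by $\Phi.D=\Phi D\Phi^{-1}$.
\item If $y\in\fm$ satisfies $(\del y)(0)\neq0$ and $(\del^{p^i}y)(0)=0$ for $1\leq i\leq n-1$, then $y=\Phi(x)$ for some $\Phi\in G$.
\end{enumerate}
Conjugation commutes with $p$-th powers, so $G$ also preserves $\fL_p$ and $\cN$.

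The next lemma is due to Premet \cite[Theorem~1]{P91}. We include a proof for completeness.

\begin{lem}\label{eqs}
The characteristic polynomial of any $D\in\Der\cO$ has the form
\[
t^{p^n}+\sum_{i=0}^{n-1}\psi_i(D)\,t^{p^i}.
\]
Consequently, $\cN$ is the zero set of the $n$ polynomial functions $\psi_0,\dots,\psi_{n-1}$ on $\fL_p$.
\end{lem}
\begin{proof}
Choose generalized eigenvectors $z_1,\dots,z_n$ of $D$, with eigenvalues $\theta_1,\dots,\theta_n$, whose images form a basis of $\cO/(k+\fm^2)$. They generate $\cO$, and $z_i^p\in k$. Hence the $p^n$ monomials $z_1^{m_1}\cdots z_n^{m_n}$ with $0\leq m_i<p$ span $\cO$, and therefore form a basis. By the Leibniz rule, such a monomial is a generalized eigenvector with eigenvalue $\sum m_i\theta_i$. So the characteristic polynomial is $\prod_{m\in\F_p^n}(t-\sum m_i\theta_i)$. If $P(t)$ is a linear combination of the $t^{p^i}$, then so is
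\[
\prod_{m\in\F_p}P(t-m\theta)=P(t)^p-P(\theta)^{p-1}P(t)
\]
for any $\theta\in k$. Start with $P(t)=t$ and apply this $n$ times.
\end{proof}

\section{The variety \texorpdfstring{$\cN$}{N}}
\subsection{}
The projection $\pi$ does not commute with $p$-th powers on all of $\fL_p$, but it does so on $\cN$.

\begin{lem}\label{key}
If $D\in\cN$, then $\pi(D^{p^j})=\pi(D)^{p^j}$ for all $j\geq0$. In particular, $a_0(D^{p^j})=0$ for all $j\geq1$.
\end{lem}
\begin{proof}
Let $E\in\fL_p$ be arbitrary. Since $[\fL_p,\fL_p]\subseteq\fL$, Jacobson's formula shows that the $p$-map is additive modulo $\fL$. As $\fL_{(0)}$ is closed under $p$-th powers, we get $E^p\equiv\pi(E)^p\pmod{\fL}$. In other words,
\begin{equation}\label{shift}
a_{i+1}(E^p)=a_i(E)^p\qquad(0\leq i\leq n-2).
\end{equation}
Now let $D\in\cN$. Applying \eqref{shift} $n-1$ times gives
\[
a_0(D^p)^{p^{n-1}}=a_{n-1}(D^{p^n})=0.
\]
So $a_0(D^p)=0$, and together with \eqref{shift} this says that $\pi(D^p)=\pi(D)^p$. Since $D^p$ is again nilpotent, the lemma follows by induction on $j$.
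\end{proof}

\subsection{}
Put $X:=k^*\del+k\del^p+\dots+k\del^{p^{n-1}}$, so that $\Nreg=G.X$, and let $H\subset\fL_p$ be the hyperplane $a_0=0$. We first treat the nilpotent elements outside $H$.

\begin{lem}\label{reg}
We have $\cN\setminus H\subseteq G.X$.
\end{lem}
\begin{proof}
Let $D\in\cN$ with $a_0(D)\neq0$. By Lemma~\ref{key}, $\pi(D^{p^j})\in k^*\del^{p^j}+\sum_{i>j}k\del^{p^i}$ for $0\leq j\leq n-1$. Solving this triangular system, we find elements
\[
E_i\in kD^{p^i}+\dots+kD^{p^{n-1}}\quad\text{with}\quad\pi(E_i)=\del^{p^i}\qquad(0\leq i\leq n-1).
\]
The operator induced by $D$ on $\cO/k$ is nilpotent, so there is a nonzero $y\in\fm$ with $c:=Dy\in k$. Then $D^2y=0$, whence $E_0y\in kc$ and $E_iy=0$ for $i\geq1$. By \eqref{eval},
\[
(\del^{p^i}y)(0)=(E_iy)(0)=0\qquad(1\leq i\leq n-1).
\]
Moreover, $\pi(E_0)=\del$ means that $E_0=f\del$ with $f\in1+\fm$. Since $f$ is a unit and $\del y\neq0$, the element $f\,\del y=E_0y$ of $kc$ is nonzero. Therefore $c\neq0$ and $(\del y)(0)\neq0$.

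By (G2), there is $\Phi\in G$ with $\Phi(x)=y$. Write
\[
\Phi^{-1}D\Phi=g\del+\sum_{i=1}^{n-1}b_i\del^{p^i},\qquad g\in\cO,\ b_i\in k.
\]
Applying both sides to $x$ gives $g=c\in k^*$. Thus $\Phi^{-1}D\Phi\in X$.
\end{proof}

\subsection{}
It remains to show that $\cN\setminus H$ is dense in $\cN$.

\begin{pro}\label{sing}
No irreducible component of $\cN$ is contained in $H$.
\end{pro}

For the proof we use the $n$-dimensional subspace
\[
V:=k\,x\del\ \oplus\ \bigoplus_{i=1}^{n-1}k\big(\del^{p^i}+x^{(p^n-p^i)}\del\big)\ \subseteq\ H.
\]

\begin{lem}\label{V}
The only nilpotent element of $V$ is $0$.
\end{lem}
\begin{proof}
Let $D=\mu\,x\del+\sum_{i=1}^{n-1}\lambda_i(\del^{p^i}+x^{(p^n-p^i)}\del)$ be nilpotent. Suppose that some $\lambda_i$ is nonzero, let $s$ be the largest such index, and put $r=p^{n-s}$. The element
\[
(D-\mu)x=\sum_{i=1}^{s}\lambda_i\,x^{(p^n-p^i)}
\]
has lowest term $\lambda_s\,x^{((r-1)p^s)}$. Scalars and elements of $\fL_{(0)}$ do not lower degrees. Hence, if $g\in\cO$ has lowest term $\gamma x^{(a)}$ with $a\geq p^s$, then $(D-\mu)g$ has lowest term $\lambda_s\gamma x^{(a-p^s)}$. Using this $r-1$ times, we see that $(D-\mu)^rx=D^rx-\mu^rx$ has constant term $\lambda_s^r$. By \eqref{eval}, $a_0(D^{p^{n-s}})=\lambda_s^r\neq0$. This contradicts Lemma~\ref{key}, because $n-s\geq1$.

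So $D=\mu\,x\del$. Then $Dx=\mu x$, and nilpotency forces $\mu=0$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{sing}]
Let $Y$ be an irreducible component of $\cN$. The set $kY$ of all scalar multiples of its elements is an irreducible subset of $\cN$ containing $Y$. Hence $kY=Y$, and $0\in Y$. By Lemma~\ref{eqs} and Krull's theorem, $Y$ has codimension at most $n$ in $\fL_p$. If $Y\subseteq H$, then $Y$ has codimension at most $n-1$ in $H$, and it meets the $n$-dimensional subspace $V$ of $H$ at $0$. The affine dimension theorem \cite[Ch.~I, Proposition~7.1]{H77} then gives $\dim(Y\cap V)\geq1$, contrary to Lemma~\ref{V}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
The elements of $X$ are nilpotent, so $G.X\subseteq\cN$. By Lemma~\ref{reg}, $G.X$ contains the open subset $\cN\setminus H$ of $\cN$, which is dense by Proposition~\ref{sing}. Hence $\cN=\overline{G.X}$. Finally, $G.X$ is irreducible, being the image of the irreducible variety $G\times X$ under the action morphism. So its closure $\cN$ is irreducible too.
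\end{proof}

\begin{rmk}\label{credit}
The element $e=(1+x^{(p^n-1)})\del$ generates an $n$-dimensional torus of $\fL_p$, and $e^{p^i}=\del^{p^i}+x^{(p^n-p^i)}\del$ for $1\leq i\leq n-1$. Thus $V$ is spanned by $e^p,\dots,e^{p^{n-1}}$ and $x\del$. Chen's subspace is the sum of an $n$-dimensional torus and the line through a toral element of $\fL_{(0)}$, so $V$ is an explicit version of its intersection with $H$. The idea of raising to the power $p^{n-s}$, with $s$ the top index, is also taken from \cite{C}.
\end{rmk}

\begin{thebibliography}{99}
\bibitem{C}
C.~Chen, \emph{The nilpotent variety of $W(1;n)_p$ is irreducible}, J. Algebra Appl.; arXiv:1707.02881.

\bibitem{Cth}
C.~Chen, \emph{Nilpotent varieties of some finite dimensional restricted Lie algebras}, PhD thesis, University of Manchester, 2019; arXiv:1910.00954.

\bibitem{H77}
R.~Hartshorne, \emph{Algebraic Geometry}, Graduate Texts in Mathematics 52, Springer, New York, 1977.

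\bibitem{J04}
J.~C.~Jantzen, \emph{Nilpotent orbits in representation theory}, in: Lie Theory, Progress in Mathematics 228, Birkh\"auser, Boston, 2004, 1--211.

\bibitem{P90}
A.~Premet, \emph{Regular Cartan subalgebras and nilpotent elements in restricted Lie algebras}, Math. USSR Sbornik 66 (1990), 555--570.

\bibitem{P91}
A.~Premet, \emph{The theorem on restriction of invariants, and nilpotent elements in $W_n$}, Math. USSR Sbornik 73 (1992), 135--159.

\bibitem{S04}
H.~Strade, \emph{Simple Lie Algebras over Fields of Positive Characteristic, I. Structure Theory}, 2nd edition, De Gruyter Expositions in Mathematics 38, De Gruyter, Berlin, 2017.

\bibitem{W14}
J.~Wei, \emph{The nilpotent variety and invariant polynomial functions in the Hamiltonian algebra}, arXiv:1401.6532.

\bibitem{WCL}
J.~Wei, H.~Chang and X.~Lu, \emph{The variety of nilpotent elements and invariant polynomial functions on the special algebra $S_n$}, Forum Math. 27 (2015), 1689--1715.

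\bibitem{W71}
R.~L.~Wilson, \emph{Classification of generalized Witt algebras over algebraically closed fields}, Trans. Amer. Math. Soc. 153 (1971), 191--210.
\end{thebibliography}
\end{document}
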